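\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{/\hspace{-1mm}/}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{A direct classification of the positive specializations of\\
$K$-theoretic Schur $P$- and $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg classified the positive specializations of the $K$-theoretic Schur $P$- and $Q$-functions
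by a reduction to a theorem of Yeliussizov, which in turn rests on the Edrei--Thoma theorem.
We give a short proof that uses neither theorem and needs no positivity results for skew expansions.
It works from the basic formulas for these functions and crude estimates for their Pieri coefficients.
The step that classically calls for Nevanlinna theory becomes a comparison of weakly and strictly increasing tableaux.
We also supply a sign condition missing from the original statement.
\end{abstract}

\section{Introduction}

This note gives a direct proof of the main theorem of \cite{M}.
We first state the theorem, and then describe the proof and its relation to earlier work.

\subsection{Positive specializations}

Let $G_{\lambda\dd\mu}$ denote the skew symmetric Grothendieck functions,
and $GP_{\lambda\dd\mu}$ and $GQ_{\lambda\dd\mu}$ the skew $K$-theoretic Schur $P$- and $Q$-functions,
all with parameter $\beta=1$. Their definitions are recalled in Section~\ref{tab-sect}.
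The real spans of the three families are algebras of symmetric power series
\[ \Gamma\supset\Gamma_P\supset\Gamma_Q, \]
with bases given by the functions $G_\lambda$, $GP_\lambda$, and $GQ_\lambda$ that arise when $\mu=\emptyset$.
This is the setting of the theorem; see \cite{Buch,CTY,LM2} and the summary in \cite[\S3.2]{M}.

A \defn{specialization} of one of these algebras is a unital algebra morphism to $\RR$.
It is \defn{$G$-}, \defn{$GP$-}, or \defn{$GQ$-positive} if it takes no negative value on the corresponding family of skew functions.
By a \defn{parameter pair} $(a,\gamma)$ we mean a summable real sequence $a=(a_1\geq a_2\geq\dots\geq0)$
together with a real number $\gamma\geq 0$. Writing $\overline{x}=\frac{-x}{1+x}$, we attach to such a pair
\begin{equation}\label{D-eq}
D=e^\gamma\prod_{n\geq1}(1+a_n)\in[1,\infty)
\qquad\text{and}\qquad
F_{a,\gamma}(z)=D^2e^{2\gamma z}\prod_{n\geq1}\frac{1-\overline{a_n}z}{1-a_nz}.
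\end{equation}

\begin{theorem}[{cf.\ \cite[Thm.~1.2]{M}}]\label{main-thm}
Every $GP$-positive specialization of $\Gamma_P$, and every $GQ$-positive specialization of $\Gamma_Q$,
extends to a $G$-positive specialization of $\Gamma$.
For an arbitrary specialization $\rho$ of $\Gamma$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] The restriction of $\rho$ to $\Gamma_P$ is $GP$-positive.
\item[(b)] The restriction of $\rho$ to $\Gamma_Q$ is $GQ$-positive, and $1+\rho(GP_1)\geq0$.
\item[(c)] Some parameter pair has $D=1+\rho(GP_1)$ and
$\sum_{n\geq0}\rho(GQ_n+GQ_{n+1})z^n=F_{a,\gamma}(z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This corrects the printed statement in two places.
First, the formula for $D$ in the introduction of \cite{M} is a misprint, and \eqref{D-eq} is the value given in \cite[Thm.~3.17]{M}.
Second, the inequality in (b) is absent from \cite{M}, and the equivalence is false without it.
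In one variable we have $GQ_n(y)=(2+y)y^n$ for $n\geq1$, and $GQ_\lambda(y)=0$ if $\lambda$ has two or more parts.
Evaluation at $(-2,0,0,\dots)$ therefore agrees on $\Gamma_Q$ with evaluation at zero, so it is $GQ$-positive.
However, it sends $GP_1$ to $-2$.
Theorem~\ref{main-thm2} shows that (b) without the inequality is equivalent to (c) without the condition $D=1+\rho(GP_1)$.
\end{remark}

\subsection{Methods and earlier work}

The proof in \cite{M} pulls a specialization back along a bialgebra morphism $\Gamma\to\Gamma_Q$ from \cite{LM}.
It then applies Yeliussizov's classification of $G$-positive specializations \cite{Yel},
and constrains the parameters with the conjugation involution of $\Gamma$.
This requires several substantial positivity theorems for basis expansions (see \cite[Prop.~3.10 and Lem.~3.14]{M})
and, through \cite{Yel}, the Edrei--Thoma theorem \cite{Edrei,Thoma}.
Recent work on $q$-Whittaker analogues \cite{GY} also builds on a classification for ordinary symmetric functions.

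We use none of these results, nor Nazarov's theorem \cite{Nazarov} for the case $\beta=0$.
Beyond the setting above, we quote only the formulas of Ikeda and Naruse \cite{IN},
the Pieri rule of Buch and Ravikumar \cite{BR}, and the fact that a zero-free entire function of exponential type is an exponential.
The cases $P$ and $Q$ are treated together, in two main steps.
\begin{itemize}
\item Multiplication by a long row has the same coefficients as the branching rule.
This lets us split off the variables $a_1,a_2,\dots$ one at a time (Lemma~\ref{pole-lem}).
\item What remains has an entire generating function. A count of tableaux shows that this function has exponential type,
and a functional equation shows that it has no zeros (Lemmas~\ref{growth-lem} and~\ref{entire-lem}).
\end{itemize}

The division into pole removal and an entire case goes back to Aissen, Schoenberg, and Whitney \cite{ASW} and Edrei \cite{Edrei}.
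The closest precedent for our method is Matveev's proof of the Kerov conjecture \cite{Matveev},
which carries out both steps for Macdonald functions using Pieri rules.
His entire case is a probabilistic argument showing that newly added boxes tend to lie far apart; we use a growth estimate instead.
The shift from weak to strict fillings in that estimate is a standard device from the theory of $P$-partitions \cite[\S3.15]{Stanley}.

\section{Preliminaries}

Throughout, $K$ stands for either $P$ or $Q$, and we set $\kappa(u)=1$ if $K=P$ and $\kappa(u)=2+u$ if $K=Q$.
Partitions indexing $GK$-functions are strict. We write $GK_m=GK_{(m)}$ and $GK_0=1$,
and $(m,\mu)$ denotes $\mu$ with a new first part $m>\mu_1$. The empty partition has first part $0$.

\subsection{Tableaux and symmetrization}\label{tab-sect}

The \defn{shifted diagram} of $\lambda$ is $\SD_\lambda=\{(i,j):1\leq i\leq j<\lambda_i+i\}$, in matrix coordinates.
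For $\mu\subseteq\lambda$, a \defn{set-valued tableau} of shape $\lambda\dd\mu$ places a nonempty finite subset of $\{1'<1<2'<2<\cdots\}$
in each box of $\lambda/\mu=\SD_\lambda\setminus\SD_\mu$, and a possibly empty finite subset in each removable corner of $\SD_\mu$.
Letters weakly increase from box to box along rows and columns.
No primed letter repeats in a row, and no unprimed letter repeats in a column.
The weight of a tableau has one factor $x_i$ for each occurrence of $i$ or $i'$.

The sum of these weights is $GQ_{\lambda\dd\mu}$. Forbidding primes on the diagonal gives $GP_{\lambda\dd\mu}$,
while using ordinary Young diagrams and no primes gives $G_{\lambda\dd\mu}$. For instance,
\[ t:=1+GP_1=\prod_{i\geq1}(1+x_i). \]
The lowest degree part of $GK_\lambda$ is the Schur $P$- or $Q$-function of $\lambda$,
so even infinite expansions in the $GK_\lambda$ are unique.
Separating the letters that belong to the last variable gives the \defn{branching rule}
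\begin{equation}\label{branch-eq}
GK_\mu(x_1,\dots,x_n,y)=\sum_{\nu\subseteq\mu}GK_\nu(x_1,\dots,x_n)\,b_{\mu\nu}(y).
\end{equation}
Here $b_{\mu\nu}(y)=GK_{\mu\dd\nu}(y)=\sum_k b_{\mu\nu k}\,y^k$ is a polynomial with nonnegative coefficients, and $b_{\mu\mu}(0)=1$.

\begin{theorem}[{\cite[Def.~2.1, \S3, and Thm.~9.1]{IN}}]\label{IN-thm}
If $\lambda$ has $\ell\leq n$ parts then
\[
GK_\lambda(x_1,\dots,x_n)=\frac1{(n-\ell)!}\sum_{w\in S_n}
w\Bigg(\prod_{i=1}^\ell\Bigg[\kappa(x_i)\,x_i^{\lambda_i}\prod_{j=i+1}^n\frac{(x_i+x_j+x_ix_j)(1+x_j)}{x_i-x_j}\Bigg]\Bigg).
\]
Moreover, $GK_\lambda(x_1,\dots,x_n,y,\overline y)=GK_\lambda(x_1,\dots,x_n)$.
\end{theorem}

We check identities of power series in the variables $X=(x_1,\dots,x_n)$ for all large $n$.
For a rational function $p(u)$, let
\[
\br{p}=\sum_{i=1}^n x_i\,A_i\,p(x_i),\qquad\text{where}\qquad A_i=\prod_{j\neq i}\frac{(x_i+x_j+x_ix_j)(1+x_j)}{x_i-x_j}.
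\]
Grouping the terms in Theorem~\ref{IN-thm} by the value of $w(1)$ gives
\begin{equation}\label{row-eq}
GK_{(m,\mu)}(X)=\sum_{i=1}^n\kappa(x_i)\,x_i^m\,A_i\,GK_\mu(X\setminus x_i).
\end{equation}
In particular, for $m\geq1$ we have $GK_m=\br{\kappa(u)u^{m-1}}$, and hence $GQ_m=2GP_m+GP_{m+1}$.

\begin{lemma}\label{long-lem}
If $m>\mu_1$ then $GK_m\,GK_\mu=\sum_{\nu\subseteq\mu}\sum_k b_{\mu\nu k}\,GK_{(m+k,\nu)}$.
\end{lemma}

\begin{proof}
The left side is $\sum_i\kappa(x_i)x_i^mA_i\,GK_\mu(X)$.
In the $i$th term, expand $GK_\mu(X)$ by \eqref{branch-eq} with $y=x_i$. Then apply \eqref{row-eq}.
\end{proof}

The generating function in Theorem~\ref{main-thm} comes from
\[
F(z)=\sum_{n\geq0}(GQ_n+GQ_{n+1})z^n=1+(1+z)\sum_{m\geq1}GQ_m\,z^{m-1}.
\]
Its product form is known \cite[\S10]{HIMN}, and we include the short proof. Let
\[
\psi(y;z)=\frac{(1+y)(1+y+yz)}{1-yz}=(1+y)^2\,\frac{1-\overline yz}{1-yz},
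\qquad\text{so that}\qquad F_{a,\gamma}(z)=e^{2\gamma(1+z)}\prod_{n\geq1}\psi(a_n;z).
\]

\begin{lemma}\label{F-lem}
We have $F(z)=\prod_i\psi(x_i;z)$. Hence $1+GQ_1=F(0)=t^2$ and $F(z)F(-1-z)=t^2$.
\end{lemma}

\begin{proof}
Let $\Pi(z)=\prod_{i=1}^n\psi(x_i;z)$. As $\Pi(-1)=1$, the rational function $\frac{\Pi(z)-1}{1+z}$
has poles only at the points $1/x_i$. These poles are simple, and the function vanishes at infinity. Its partial fraction expansion is
\begin{equation}\label{pf-eq}
\frac{\Pi(z)-1}{1+z}=\sum_{i=1}^n\frac{x_i(2+x_i)A_i}{1-x_iz}=\br{\frac{2+u}{1-uz}}.
\end{equation}
The right side is $\sum_{m\geq1}GQ_mz^{m-1}$, so $\Pi=F$. Finally, $\psi(y;z)\psi(y;-1-z)=(1+y)^2$.
\end{proof}

\subsection{Pieri coefficients}

A skew diagram is a \defn{rim} if no box lies strictly south and strictly east of another.
The boxes of a rim are totally ordered from southwest to northeast.
A \defn{rook strip} is a skew diagram with no two boxes in the same row or column; every rook strip is a rim.
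Define $c_{m\mu}^\lambda$ for $m\geq0$ by $GK_m\,GK_\mu=\sum_\lambda c_{m\mu}^\lambda GK_\lambda$.
By \cite[\S8]{IN} these numbers are, up to sign, the Pieri coefficients for the $K$-theory of maximal orthogonal and Lagrangian Grassmannians.

\begin{theorem}[{\cite[Cors.~4.8 and 5.6]{BR}}]
We have $c_{m\mu}^\lambda=0$ unless $\mu\subseteq\lambda$ and $\lambda/\mu$ is a rim.
In that case $c_{m\mu}^\lambda$ counts the fillings of $\lambda/\mu$, with one letter per box and strictly increasing rows and columns,
whose set of values (ignoring primes) is $\{1,\dots,m\}$ and which obey the following rule.
\begin{itemize}
\item If $K=P$, all letters are unprimed, and each is either $\leq$ all or $\geq$ all of the letters southwest of it.
\item If $K=Q$, each primed letter is $\leq$ all letters southwest of it, each unprimed letter is $\geq$ all letters southwest of it,
and no diagonal letter is primed.
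\end{itemize}
\end{theorem}

We need only the following consequences.

\begin{corollary}\label{pieri-cor}
The numbers $c_{m\mu}^\lambda$ are nonnegative, and they vanish unless $\mu\subseteq\lambda$ and $m\leq|\lambda/\mu|$. Moreover:
\begin{enumerate}
\item[(a)] $\sum_m c_{m\mu}^\lambda\leq4^{|\lambda/\mu|}$ for all $\mu\subseteq\lambda$.
\item[(b)] $c_{1\mu}^\lambda\geq1$ if $\lambda/\mu$ is a nonempty rook strip.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is clear, and for (b) we fill every box with $1$.
For (a), read a filling from southwest to northeast. No gap among the values read so far could be filled later,
so these values form an interval $[p,q]$, and the next value is $p-1$, $p$, $q$, or $q+1$.
When $K=Q$, the first two options are for primed letters and the last two for unprimed letters.
Since the least value is $1$, the filling is determined by these choices and by whether its first letter is primed.
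\end{proof}

\section{The classification}

Given a specialization $\rho$ of $\Gamma_K$, write $\rho_\lambda=\rho(GK_\lambda)$ and $\rho_m=\rho(GK_m)$,
and let $F_\rho(z)\in\RR[[z]]$ be the result of applying $\rho$ to the coefficients of $F(z)$.
We call $\rho$ \defn{nonnegative} if $\rho_\lambda\geq0$ for all $\lambda$.
This makes no assumption about skew functions.

\subsection{Existence and uniqueness}

The specializations in the first lemma are the ones denoted $\widehat\phi_a\sqcup\widehat\pi_\gamma$ in \cite{M}, following \cite{Yel}.

\begin{lemma}\label{exist-lem}
Let $(a,\gamma)$ be a parameter pair and let $X_N=(a_1,\dots,a_N,\frac\gamma N,\dots,\frac\gamma N)$, with $N$ copies of $\frac\gamma N$.
Then $\phi_{a,\gamma}(f)=\lim_{N\to\infty}f(X_N)$ defines a specialization of $\Gamma$ that is nonnegative on all
$G_{\lambda\dd\mu}$, $GP_{\lambda\dd\mu}$, and $GQ_{\lambda\dd\mu}$. It sends $t$ to $D$ and $F(z)$ to $F_{a,\gamma}(z)$.
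\end{lemma}

\begin{proof}
Let $f$ be one of these skew functions, and let $f_d$ be its part of degree $d$.
Each power sum $p_k(X_N)$ converges as $N\to\infty$, so $f_d(X_N)$ converges too.
By the tableau definition, the coefficients of $f$ are nonnegative and at most those of $t^{2|\lambda|}$,
and hence at most those of $e^{2|\lambda|p_1}$.
Thus $0\leq f_d(X_N)\leq(2|\lambda|s)^d/d!$ with $s=\gamma+\sum_na_n$.
By dominated convergence, $f(X_N)$ has a nonnegative limit.
So $\phi_{a,\gamma}$ is defined on all of $\Gamma$, and it is multiplicative because it is a limit of evaluations.
The last claim follows from the product formulas for $t$ and $F$,
since $\psi(\gamma/N;z)^N\to e^{2\gamma(1+z)}$ uniformly near $z=0$.
\end{proof}

\begin{lemma}\label{unique-lem}
Let $\cA_Q=\RR[t^{-2},GQ_1,GQ_2,\dots]$ and $\cA_P=\cA_Q[t]$. Then $\Gamma_K\subseteq\cA_K$.
Consequently, a specialization $\rho$ of $\Gamma_K$ with $F_\rho(0)\neq0$ is determined by $F_\rho$, together with $\rho(t)$ if $K=P$.
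\end{lemma}

\begin{proof}
Let $\cL=\RR[u,(1+u)^{-1}]$. We claim that $\br{\kappa p}\in\cA_K$ for all $p\in\cL$,
in the sense that one element of $\cA_K$ restricts to $\br{\kappa p}$ in any number of variables.
We know that $\br{(2+u)u^j}=GQ_{j+1}$. Replacing $z$ by $-1-z$ in \eqref{pf-eq} and using Lemma~\ref{F-lem} gives
\[
\sum_{j\geq0}\br{(2+u)\frac{\overline u^{\,j}}{1+u}}z^j=\frac1z\left(1-\frac{t^2}{F(z)}\right),
\]
and the right side has coefficients in $\cA_Q$ because $F(0)=t^2$.
The functions $u^j$ and $\overline u^{\,j}/(1+u)$ span $\cL$, so the claim holds for $K=Q$.
It follows for $K=P$ since $\cL=\RR+(2+u)\cL$ and $\br{1}=t-1$.

By Theorem~\ref{IN-thm} we have $GK_\mu(X\setminus x_i)=GK_\mu(X,\overline{x_i})$. So \eqref{row-eq} and \eqref{branch-eq} give
\[
GK_{(m,\mu)}=\sum_{\nu\subseteq\mu}GK_\nu\,\br{\kappa(u)\,u^{m-1}\,b_{\mu\nu}(\overline u)},
\]
and induction on the number of parts shows that $\Gamma_K\subseteq\cA_K$.
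Thus for each $f\in\Gamma_K$, some $t^{2N}f$ is a polynomial in the $GQ_n$ (and $t$, if $K=P$).
This implies the last assertion, as $F_\rho$ determines each $\rho(GQ_n)$ and $\rho(t^2)=F_\rho(0)$.
\end{proof}

\begin{remark}
One does need to invert $t$: contrary to a statement in \cite[\S3.2]{M}, the one-row functions do not generate $\Gamma_K$.
At $X=(-1,y)$, formula \eqref{row-eq} gives $GK_m=(-1)^m$ for all $m$, whereas $GK_{(2,1)}=\kappa(y)y$ depends on $y$.
\end{remark}

\subsection{Pole removal}

Let $\rho$ be a nonnegative specialization of $\Gamma_K$.
Since $b_{\mu\mu}(0)=1$ and $b_{(n)\emptyset}(y)=\kappa(y)y^n$, keeping a single term in Lemma~\ref{long-lem} gives
\begin{equation}\label{sub-eq}
\rho_{(m,\mu)}\leq\rho_m\rho_\mu\quad\text{if }m>\mu_1,
\qquad\text{and}\qquad
\rho_{m+n}\leq\rho_m\rho_n\quad\text{if }m>n\geq1.
\end{equation}
Set $g(r)=\sum_{m\geq0}\rho_mr^m$, and define the \defn{rate} of $\rho$ to be $\limsup_{m\to\infty}\rho_m^{1/m}$.

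For real $y\geq0$, let $\tau_y$ be the substitution $f\mapsto f(y,x_1,x_2,\dots)$.
By \eqref{branch-eq}, this is an algebra endomorphism of $\Gamma_K$ that is triangular in the basis $\{GK_\mu\}$,
with diagonal entries $b_{\mu\mu}(y)\geq1$. It is therefore an automorphism.

\begin{lemma}\label{pole-lem}
The rate $\alpha$ of $\rho$ is finite, and $\rho=\sigma\circ\tau_\alpha$ for a specialization $\sigma$ of $\Gamma_K$
with $0\leq\sigma_\lambda\leq\rho_\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{sub-eq} we have $\rho_{m+jn}\leq\rho_m\rho_n^j$ whenever $m>n\geq1$, so $\alpha\leq\rho_n^{1/n}$ for every $n\geq 1$.
In particular $\alpha$ is finite. If $\alpha=0$ then we take $\sigma=\rho$.
Otherwise, the bound $\rho_n\geq\alpha^n$ shows that $g(r)\to\infty$ as $r$ increases to the radius of convergence $1/\alpha$.

For $0<r<1/\alpha$ let $S_\nu(r)=\sum_{m>\nu_1}\rho_{(m,\nu)}r^m$. Then $0\leq S_\nu(r)\leq\rho_\nu\,g(r)$ by \eqref{sub-eq}.
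A diagonal argument gives a sequence $r\uparrow1/\alpha$ along which every ratio $S_\nu(r)/g(r)$ has a limit $\sigma_\nu\in[0,\rho_\nu]$.
Apply $\rho$ to Lemma~\ref{long-lem}, multiply by $r^m$, and sum over $m>\mu_1$.
Completing the sums to $g$ and $S_\nu$ adds only finitely many terms, so
\[
\rho_\mu\,g(r)=\sum_{\nu\subseteq\mu}b_{\mu\nu}(1/r)\,S_\nu(r)+O(1)\qquad\text{as }r\uparrow1/\alpha.
\]
Dividing by $g(r)$ and passing to the limit gives $\rho_\mu=\sum_\nu b_{\mu\nu}(\alpha)\sigma_\nu$.
This says that $\rho=\sigma\circ\tau_\alpha$ for the linear map $\sigma:GK_\nu\mapsto\sigma_\nu$.
Hence $\sigma=\rho\circ\tau_\alpha^{-1}$ is a specialization.
\end{proof}

\subsection{The entire case}

In this subsection $\rho$ is a nonnegative specialization of $\Gamma_K$ with rate zero, so that $g$ is entire.

\begin{lemma}\label{growth-lem}
For every integer $r\geq1$ we have $g(r)\leq(1+\rho_1)^{12r}$.
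\end{lemma}

\begin{proof}
Let $W_k(\lambda)$ and $I_k(\lambda)$ count the fillings of $\SD_\lambda$ by numbers in $\{1,\dots,k\}$
whose rows and columns are weakly increasing and strictly increasing, respectively.
Equivalently, $W_k(\lambda)$ counts chains $\emptyset=\lambda^0\subseteq\dots\subseteq\lambda^k=\lambda$,
and $I_k(\lambda)$ counts the chains in which every step adds a possibly empty rook strip.
With $s=4r$, Corollary~\ref{pieri-cor} gives
\[
g(r)\rho_\mu\leq\sum_{\lambda\supseteq\mu}s^{|\lambda/\mu|}\rho_\lambda
\qquad\text{and}\qquad
\sum_{\lambda/\mu\text{ a rook strip}}\rho_\lambda\leq(1+\rho_1)\rho_\mu .
\]
Iterating these from $\mu=\emptyset$, we get for all $k,N\geq1$ that
\begin{equation}\label{two-eq}
g(r)^k\leq\sum_\lambda W_k(\lambda)\,s^{|\lambda|}\rho_\lambda
\qquad\text{and}\qquad
\sum_\nu I_N(\nu)\,\rho_\nu\leq(1+\rho_1)^N.
\end{equation}

We first discard the long rows. Split $\lambda$ into its set of parts $m>k$ and the remaining partition $\nu$, which has $\nu_1\leq k$.
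By \eqref{sub-eq}, $\rho_\lambda$ is at most $\rho_\nu$ times the product of the $\rho_m$.
A row of length $m>k$ has $\binom{m+k-1}{m}\leq4^m$ weakly increasing fillings. Therefore
\begin{equation}\label{short-eq}
g(r)^k\leq C\sum_{\nu_1\leq k}W_k(\nu)\,s^{|\nu|}\rho_\nu,
\qquad\text{where}\qquad C=\prod_{m\geq1}\big(1+(4s)^m\rho_m\big).
\end{equation}
The constant $C$ is finite because $g$ is entire, and it does not depend on $k$.

Now suppose $\nu_1\leq k$, so that all boxes $(i,j)\in\SD_\nu$ have $i\leq j\leq k$.
Given a filling $U$ counted by $W_k(\nu)$ and arbitrary numbers $e_{ij}\in\{0,\dots,s-1\}$, set
\[ V_{ij}=s\,(U_{ij}+i+j)-e_{ij}. \]
Then $V$ is a strictly increasing filling with entries in $\{1,\dots,3ks\}$, and it determines $U$ and $e$.
Thus $W_k(\nu)s^{|\nu|}\leq I_{3ks}(\nu)$.
Combining this with \eqref{short-eq} and \eqref{two-eq} gives $g(r)^k\leq C(1+\rho_1)^{3ks}$.
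Take $k$th roots and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{entire-lem}
There is a real number $\gamma\geq0$ such that $F_\rho(z)=e^{2\gamma(1+z)}$.
\end{lemma}

\begin{proof}
Write $F(z)=\sum_{m\geq0}w_m(z)\,GK_m$, using $GQ_m=2GP_m+GP_{m+1}$ if $K=P$.
The polynomials $w_m$ satisfy $|w_m(z)|\leq2(1+|z|)^m$, with $w_0=1$ and $w_m(-1)=0$ for $m\geq1$.
So $F_\rho(z)=\sum_mw_m(z)\rho_m$ is entire, with $F_\rho(-1)=1$ and $|F_\rho(z)|\leq2g(1+|z|)$.
By Lemma~\ref{growth-lem}, it has exponential type.

Fix $z\in\mathbb{C}$. By Lemma~\ref{F-lem}, the coefficient of $GK_\lambda$ in $t^2=F(z)F(-1-z)$ is the finite sum
\[ d_\lambda=\sum_{m+n\leq|\lambda|}w_m(z)\,w_n(-1-z)\,c_{m,(n)}^\lambda. \]
Since $\rho_m\rho_n=\sum_\lambda c^\lambda_{m,(n)}\rho_\lambda$ is a sum of nonnegative terms and $g$ is entire,
the triple sum below converges absolutely:
\[
F_\rho(z)F_\rho(-1-z)=\sum_{m,n,\lambda}w_m(z)\,w_n(-1-z)\,c_{m,(n)}^\lambda\,\rho_\lambda=\sum_\lambda d_\lambda\rho_\lambda=\rho(t^2).
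\]
As $\rho(t^2)=1+\rho(GQ_1)\geq1$, the function $F_\rho$ has no zeros.
By Hadamard's factorization theorem, $F_\rho(z)=F_\rho(0)e^{2\gamma z}$, where $2\gamma=F_\rho'(0)/F_\rho(0)$ is real.
Setting $z=-1$ gives $e^{2\gamma}=F_\rho(0)\geq1$.
\end{proof}

\subsection{Proof of the main theorem}

We now prove an explicit form of the classification, which includes \cite[Thm.~3.17]{M}.
It also shows that nonnegativity on the basis forces nonnegativity on all skew functions.

\begin{theorem}\label{main-thm2}
For a specialization $\rho$ of $\Gamma_K$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is $GK$-positive.
\item[(ii)] $\rho$ is nonnegative.
\item[(iii)] $F_\rho=F_{a,\gamma}$ for some parameter pair, and $\rho(t)\geq0$ if $K=P$.
\item[(iv)] $\rho$ is the restriction of $\phi_{a,\gamma}$ for some parameter pair.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{exist-lem} gives (iv) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is trivial.
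If (iii) holds then $\rho(t^2)=F_\rho(0)=D^2\neq0$, so $\rho(t)=D$ when $K=P$.
Then (iv) follows from Lemmas~\ref{exist-lem} and~\ref{unique-lem}.

Assume (ii). If $K=P$ then $\rho(t)=1+\rho_1\geq0$.
Starting from $\rho^{(0)}=\rho$, Lemma~\ref{pole-lem} produces nonnegative specializations with
$\rho^{(j-1)}=\rho^{(j)}\circ\tau_{a_j}$, where $a_j$ is the rate of $\rho^{(j-1)}$.
For each $\lambda$ the numbers $\rho^{(j)}_\lambda$ weakly decrease with $j$.
So $a_1\geq a_2\geq\dots\geq0$, and the $\rho^{(j)}$ converge pointwise to a nonnegative specialization $\sigma$
whose rate is at most every $a_j$. By Lemma~\ref{F-lem},
\begin{equation}\label{iter-eq}
F_\rho(z)=F_{\rho^{(j)}}(z)\prod_{n=1}^j\psi(a_n;z).
\end{equation}
Since $F_{\rho^{(j)}}(0)\geq1$, comparing constant terms gives $\prod_{n\leq j}(1+a_n)^2\leq F_\rho(0)$ for all $j$.
Thus $a$ is summable, and so $\sigma$ has rate zero.
By Lemma~\ref{entire-lem} we have $F_\sigma(z)=e^{2\gamma(1+z)}$ for some $\gamma\geq0$.
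Letting $j\to\infty$ in each coefficient of \eqref{iter-eq} gives $F_\rho=F_{a,\gamma}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The first assertion is the implication (i) $\Rightarrow$ (iv), since $\phi_{a,\gamma}$ is $G$-positive.
Let $\rho$ be a specialization of $\Gamma$.
By Theorem~\ref{main-thm2} with $K=P$ and with $K=Q$, each of (a) and (b) says that $\rho(t)\geq0$
and $F_\rho=F_{a,\gamma}$ for some parameter pair.
The second condition implies that $\rho(t)^2=D^2$, so in its presence the first is equivalent to $\rho(t)=D$.
This is (c).
\end{proof}

\end{document}
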